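\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathcal V}
\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\af}{\mathfrak a}
\newcommand{\nn}{\mathfrak n}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Optimal $L^p$-ranges and kernel estimates]{Optimal $L^p$-ranges and kernel estimates for semigroups generated by systems of elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

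\begin{abstract}
We consider the strongly coupled elliptic systems with unbounded coefficients studied by Angiuli, Lorenzi and Mangino. We determine the exact set of exponents $p$ for which their hypotheses force the semigroup to act on $L^p$, together with the exact growth bound. A single operator attains this bound for all these exponents and has a semigroup which is unbounded for all the others. We also find the exact, larger, range for bounded and uniformly elliptic diffusion matrices. For systems coupled up to first order, we prove Gaussian kernel estimates under an integral condition on the lower-order terms, and we show that this condition cannot be weakened.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subseteq\R^d$ be an open set. This paper is concerned with the action on $L^p$, and with the kernel, of the semigroup $(T(t))_{t\ge0}$ generated in $L^2(\Omega;\C^m)$ by the operator
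\begin{equation}\label{op}
-\LL u=\sum_{h,k=1}^dD_h\big((q_{hk}I+A^{hk})D_ku\big)-\sum_{h=1}^dB^hD_hu+\sum_{h=1}^dD_h(C^hu)-(V+W)u .
\end{equation}
The coefficients are only locally bounded. The matrices $A^{hk}$ are controlled by $Q=(q_{hk})$ through a constant $\kappa_A$. The matrices $B^h$, $C^h$ and $W$ are controlled by $Q$ and $\gamma V+C_\gamma$ through constants $\kappa_B$, $\kappa_C$ and $\kappa_W$ (see Section \ref{s2}).

Angiuli, Lorenzi and Mangino \cite[Theorem 3.3]{ALM} proved that the norm of $T(t)$ in $L^p$ is at most $e^{C_\gamma t/\gamma}$ for $p$ in an interval $\mathcal I$ around $2$. They also obtained a kernel estimate \cite[Theorem 4.3]{ALM} when $A^{hk}$ and $W$ vanish and $\gamma$ can be taken arbitrarily small, with $C_\gamma=c\gamma^{-\beta}$. Our aim is to find the optimal range of validity of both results.

Algebraic conditions for $L^p$-contractivity go back to Cialdea and Maz'ya \cite{CM,CM2} and have been developed into the notion of $p$-ellipticity, see \cite{CD} for equations and \cite{DLP,ATS} for systems. For scalar operators, lower-order terms are treated in \cite{SV,ELSV,Pog,MP}. In the uniformly elliptic scalar case, the upper endpoint of the interval of quasicontractivity can be multiplied by $d/(d-2)$ if one only asks for a strongly continuous semigroup \cite{LSV,ELSV,Eg}. For real operators with singular lower-order terms this factor is optimal \cite{LSV}. Explicit ranges for systems without lower-order terms are given in \cite{BE}. Kernel estimates for scalar operators whose drift is dominated by the potential can be found in \cite{AMP,ALM1}.

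Our main result is Theorem \ref{main}. It involves an explicit convex function $p\mapsto M_p$, defined in \eqref{Mp}, and the interval $\J=\{p:\gamma M_p\le1\}$. For $p\in\J$, the norm of $T(t)$ in $L^p$ is at most $e^{\omega_pt}$, where $\omega_p\le C_\gamma/\gamma$ is explicit. Conversely, for every $d\ge1$, every $m\ge2$ and every choice of the constants, there is one operator on $\R^d$ such that, for all $t>0$,
\[
\|T(t)\|_{p\to p}=e^{\omega_pt}\quad\text{if }p\in\J,\qquad\qquad \|T(t)\|_{p\to p}=\infty\quad\text{if }p\notin\J .
\]
Thus $\J$ is the exact range for the existence of the semigroup in $L^p$, and not only for its quasicontractivity. It contains $\mathcal I$, strictly if $\kappa_A>0$. For instance, if $\kappa_A=1$ and $\kappa_B=\kappa_C=0$, then $\mathcal I=[1.5,3]$, while $\J=[1.215\ldots,5.642\ldots]$. If $Q$ is bounded and uniformly elliptic, the factor $d/(d-2)$ is gained, and the resulting open interval is again exact (Theorem \ref{unif}).

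Next, suppose that $A^{hk}=0$ and that every $\gamma\in\,]0,1]$ is allowed, with $C_\gamma=\varphi(\gamma)$. Theorem \ref{Gauss} provides Gaussian bounds in the intrinsic distance of $Q$, with constant $4+\varepsilon$, provided that
\[
\int_0^1\log\varphi(\gamma)\,d\gamma<\infty\quad(d\ge3),\qquad\int_0^1\log(1+\log\varphi(\gamma))\,d\gamma<\infty\quad(d=2).
\]
No condition is needed if $d=1$. For $\varphi(\gamma)=c\gamma^{-\beta}$, these bounds strengthen the estimate of \cite{ALM}. If the integral diverges, then $T(t)$ may fail to have a bounded kernel, even for a scalar equation. The same happens if $d\ge2$ and $\kappa_A>0$ is arbitrarily small (Theorem \ref{nokernel}). In the absence of a potential, by contrast, Gaussian bounds on $\R^d$ survive small perturbations of the Laplacian \cite{AMT,BE}.

The positive results rest on a sharp pointwise inequality, on Davies' exponential weights \cite{Dav}, used as in \cite{LSV,ALM}, and on De Giorgi's iteration with levels adapted to $\varphi$. The examples use singular solutions in the tradition of De Giorgi's counterexample (see \cite{HMM,BE}) and approximate eigenfunctions of the type used by Voigt (see \cite{Per}). The new point is that a large symmetric matrix potential, which costs nothing in the hypotheses, turns every extremal configuration of the pointwise inequality into an exact solution. We stress that optimality always refers to the whole class of operators with given constants, and that for the ranges of $p$ we prove it only when $m\ge2$. An individual operator may behave better.

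Section \ref{s2} contains the assumptions and the pointwise inequality. The $L^p$-estimates are proved in Section \ref{s3} and the kernel estimates in Section \ref{s4}. The examples which establish optimality are built in Section \ref{s5}, with the help of a gluing lemma proved in the appendix.

\medskip
{\bf Notation.} The inner product of $\C^m$ is $(\cdot,\cdot)$, and $\sign u=u/|u|$, with $\sign0=0$. The symmetric part of $V$ is $V_S$, and its least eigenvalue is $\lambda_V$. For $X,Y\in(\C^m)^d$ we set $\langle X,Y\rangle=\sum_{h,k}q_{hk}(X^k,Y^h)$ and $|X|_Q=\langle X,X\rangle^{1/2}$, and we use the same symbols for gradients of scalar functions. For an operator $T$ on $L^2$,
\[
\|T\|_{p\to q}=\sup\{\|Tf\|_q:\ f\in L^2\cap L^p,\ \|f\|_p\le1\}\in[0,\infty].
\]
By duality, this quantity is lower semicontinuous under weak operator convergence in $L^2$. The conjugate exponent of $p$ is $p'$. Positive constants $c$ and $C$ may change from line to line.

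\section{Preliminaries}\label{s2}

The following are the standing assumptions of \cite{ALM}.

\begin{hyp}\label{base}
The coefficients in \eqref{op} are real, measurable and locally bounded. There are constants $v_0,c_0,\gamma,C_\gamma>0$ and $\kappa_A,\kappa_B,\kappa_C,\kappa_W\ge0$ such that, almost everywhere and for all $\xi,\eta\in\C^m$ and $X\in(\C^m)^d$:
\begin{enumerate}[\rm(i)]
\item $Q$ is symmetric and locally uniformly positive definite;
\item $\lambda_V\ge v_0$ and $|\im(V\xi,\xi)|\le c_0\re(V\xi,\xi)$;
\item $0\le\re\sum_{h,k}(A^{hk}X^k,X^h)\le\kappa_A|X|_Q^2$ and $|\im\sum_{h,k}(A^{hk}X^k,X^h)|\le\kappa_A|X|_Q^2$;
\item with $Z(\xi)=(\gamma(V_S\xi,\xi)+C_\gamma|\xi|^2)^{1/2}$,
\begin{gather*}
\Big|\sum_h(B^hX^h,\xi)\Big|\le\kappa_B|X|_QZ(\xi),\qquad\Big|\sum_h(C^h\xi,X^h)\Big|\le\kappa_C|X|_QZ(\xi),\\
|(W\xi,\eta)|\le\kappa_WZ(\xi)Z(\eta);
\end{gather*}
\item $\mu:=\gamma^{-1}-\kappa_W>\frac14(\kappa_B+\kappa_C)^2$.
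\end{enumerate}
\end{hyp}

Let $D_{Q,V}$ be the Hilbert space of all $u\in W^{1,2}_{\rm loc}(\Omega;\C^m)$ such that
\[
\|u\|_{Q,V}^2=\int_\Omega\big(|\nabla u|_Q^2+(V_Su,u)\big)dx<\infty .
\]

\begin{hyp}\label{V}
$\V$ is a closed subspace of $D_{Q,V}$ containing $C_c^\infty(\Omega;\C^m)$, and $(1\wedge|u|)\sign u\in\V$ for every $u\in\V$.
\end{hyp}

The operator $\LL$ is the one associated with the form $\af(u,v)=\int_\Omega a(u,\nabla u;v,\nabla v)\,dx$ on $\V$, where
\[
a(\xi,X;\eta,Y)=\langle X,Y\rangle+\sum_{h,k}(A^{hk}X^k,Y^h)+\sum_h\big[(B^hX^h,\eta)+(C^h\xi,Y^h)\big]+((V+W)\xi,\eta).
\]
By \cite[Proposition 3.1]{ALM} and its proof,
\begin{equation}\label{ell}
\begin{gathered}
|a(\xi,X;\eta,Y)|\le C(|X|_Q+Z(\xi))(|Y|_Q+Z(\eta)),\\
\re\af(u,u)\ge c\|u\|_{Q,V}^2-C\|u\|_2^2,
\end{gathered}
\end{equation}
where $c$ and $C$ depend only on the constants in Hypotheses \ref{base}. Hence $T(t)=e^{-t\LL}$ is an analytic semigroup in $L^2$. The adjoint form satisfies the same hypotheses, with $\kappa_B$ and $\kappa_C$ exchanged.

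For $p\in\,]1,\infty[$, let $\Gamma_p\subset\C$ be the circle having the segment between $1$ and $p-1$ as a diameter. Thus
\[
\Gamma_p=1+(p-2)\Gamma,\qquad\Gamma=\{w\in\C:|w|^2=\re w\}.
\]
We define
\begin{gather}
H(\zeta)=\re\zeta-\frac{\kappa_A}2(|\zeta|-\re\zeta)-\kappa_A|\im\zeta|,\qquad G(\zeta)=H(\zeta)-\frac{(\kappa_B+\kappa_C|\zeta|)^2}{4\mu},\notag\\
M_p=\kappa_W+\sup_{\zeta\in\Gamma_p,\ \rho\ge0}\big[(\kappa_B+\kappa_C|\zeta|)\rho-H(\zeta)\rho^2\big]\in[0,\infty],\label{Mp}\\
\J=\{p\in\,]1,\infty[\,:\gamma M_p\le1\},\qquad p_-=\inf\J,\qquad p_+=\sup\J.\notag
\end{gather}

\begin{lemm}\label{geom}
\begin{enumerate}[\rm(i)]
\item The function $p\mapsto M_p$ is convex and lower semicontinuous, and $M_p\ge M_2$. It is unchanged if $p$ is replaced by $p'$ and $\kappa_B,\kappa_C$ are exchanged.
\item $p\in\J$ if and only if $G\ge0$ on $\Gamma_p$. The set $\J$ is a relatively closed subinterval of $]1,\infty[$, and $p_-<2<p_+$. Moreover, $\min_{\Gamma_p}G>0$ for $p\in[2,p_+[$, and $\min_{\Gamma_{p_+}}G=0$ if $p_+<\infty$.
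\end{enumerate}
\end{lemm}

\begin{proof}
(i) Since $H$ is concave, $M_p$ is a supremum, over $w\in\Gamma$ and $\rho\ge0$, of continuous convex functions of $p$. Further, $\Gamma_2=\{1\}\subseteq\Gamma_p$. The map $\zeta\mapsto1/\zeta$ sends $\Gamma_p$ onto $\Gamma_{p'}$, and $H(1/\zeta)=|\zeta|^{-2}H(\zeta)$. The last assertion follows on replacing $\rho$ by $|\zeta|\rho$.

(ii) For $b\ge0$, one has $\sup_{\rho\ge0}(b\rho-H\rho^2)\le\mu$ if and only if $b^2\le4\mu H$. This proves the first assertion. The others hold because $p\mapsto\min_{w\in\Gamma}G(1+(p-2)w)$ is a finite concave function on $\R$, which is positive at $p=2$ by Hypothesis \ref{base}(v).
\end{proof}

Given $u\in\C^m\setminus\{0\}$ and $X\in(\C^m)^d$, we set
\[
X_\parallel^k=|u|^{-2}\re(X^k,u)\,u,\qquad X_\perp=X-X_\parallel,\qquad X_p=(p-1)X_\parallel+X_\perp .
\]
Note that $\re\langle X_\parallel,X_\perp\rangle=0$ and $X_2=X$. If $X=\nabla u$, then $|X_\parallel|_Q=|\nabla|u||_Q$.

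\begin{lemm}\label{point}
At almost every point of $\Omega$, for all $u\neq0$, $X$ and $p$, there exists $\zeta\in\Gamma_p$ such that
\[
\re a(u,X;u,X_p)\ge H(\zeta)|X|_Q^2-(\kappa_B+\kappa_C|\zeta|)|X|_QZ(u)-\kappa_WZ(u)^2+(V_Su,u).
\]
\end{lemm}

\begin{proof}
We may assume that $X\ne0$. Put $x=|X_\parallel|_Q$, $y=|X_\perp|_Q$, $Y=X_p$ and
\[
\zeta=\frac{(p-1)x+iy}{x+iy}=1+(p-2)\frac{x}{x+iy}\in\Gamma_p .
\]
Then $\re\langle X,Y\rangle=|X|_Q^2\re\zeta$ and $|Y|_Q=|\zeta||X|_Q$. Consequently,
\[
|Y-(\re\zeta)X|_Q=|\im\zeta||X|_Q .
\]
By Hypothesis \ref{base}(iii), $\sum(A^{hk}X^k,Y^h)=\langle(S+N)X,Y\rangle$, where $S$ is self-adjoint and $N$ is skew-adjoint for $\langle\cdot,\cdot\rangle$, with $0\le S\le\kappa_A$ and $\|N\|\le\kappa_A$. Since $\|S-\frac{\kappa_A}2\|\le\frac{\kappa_A}2$ and $\re\langle NX,X\rangle=0$, we obtain
\begin{gather*}
\re\langle SX,Y\rangle\ge\frac{\kappa_A}2(\re\zeta-|\zeta|)|X|_Q^2,\\
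\re\langle NX,Y\rangle=\re\langle NX,Y-(\re\zeta)X\rangle\ge-\kappa_A|\im\zeta||X|_Q^2 .
\end{gather*}
Hypothesis \ref{base}(iv) takes care of the remaining terms.
\end{proof}

\begin{lemm}\label{chain}
Let $\phi:[0,\infty[\,\to\R$ be Lipschitz continuous and piecewise $C^1$, with $\phi(0)=0$. If $u\in\V$ and $X=\nabla u$, then $v=\phi(|u|)\sign u\in\V$. Almost everywhere,
\[
\nabla v=\phi'(|u|)X_\parallel+\frac{\phi(|u|)}{|u|}X_\perp\ \text{ on }\{u\ne0\},\qquad\nabla v=0\ \text{ on }\{u=0\}.
\]
\end{lemm}

\begin{proof}
For $\phi(s)=s\wedge1$, this is Hypothesis \ref{V} together with the formula in \cite[Lemma A.1]{ALM}, applied locally. By scaling and linearity, it holds for every piecewise affine $\phi$ with finitely many pieces. In general, choose such functions $\phi_j$, with uniformly bounded slopes, so that $\phi_j\to\phi$ everywhere and $\phi_j'\to\phi'$ outside a countable set. Since $X_\parallel=0$ almost everywhere on each level set of $|u|$, dominated convergence shows that $\phi_j(|u|)\sign u\to v$ in $D_{Q,V}$ and yields the formula.
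\end{proof}

\section{Optimal $L^p$-estimates for strongly coupled operators}\label{s3}

For $p\in\J$ we set
\[
\omega_p=C_\gamma M_p-(1-\gamma M_p)v_0\le C_\gamma/\gamma .
\]

\begin{thm}\label{main}
\begin{enumerate}[\rm(i)]
\item Under Hypotheses $\ref{base}$ and $\ref{V}$, for every $p\in\J$ the semigroup $(T(t))_{t\ge0}$ extends to a strongly continuous semigroup in $L^p(\Omega;\C^m)$, and $\|T(t)\|_{p\to p}\le e^{\omega_pt}$ for all $t\ge0$.
\item Let $d\ge1$ and $m\ge2$, and fix any constants as in Hypotheses $\ref{base}$. There is an operator on $\R^d$ satisfying Hypotheses $\ref{base}$ and $\ref{V}$ with these constants, with $Q\ge I$ and $V$ symmetric, such that for every $t>0$
\[
\|T(t)\|_{p\to p}=\begin{cases}e^{\omega_pt},&p\in\J,\\ \infty,&p\in\,]1,\infty[\,\setminus\J.\end{cases}
\]
\end{enumerate}
\end{thm}

Part (ii) is proved in Subsection \ref{s53}.

\begin{proof}[Proof of {\rm(i)}]
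By duality and Lemma \ref{geom}(i), we may assume that $p\ge2$. Lemma \ref{point} and \eqref{Mp}, with $\rho=|X|_Q/Z(u)$, give
\[
\re a(u,X;u,X_p)\ge(V_Su,u)-M_pZ(u)^2\ge-\omega_p|u|^2 .
\]
Since $M_2\le M_p$, the same holds with $X$ in place of $X_p$.

Let $\phi_n(s)=s(s\wedge n)^{p-2}$ and $F_n(u)=\phi_n(|u|)\sign u$. By Lemma \ref{chain}, if $u\in\V$, then $F_n(u)\in\V$ and
\begin{equation}\label{Fn}
\nabla F_n(u)=(|u|\wedge n)^{p-2}\begin{cases}(\nabla u)_p&\text{on }\{0<|u|<n\},\\ \nabla u&\text{on }\{|u|\ge n\}.\end{cases}
\end{equation}
Hence $\re\af(u,F_n(u))+\omega_p\int_\Omega(u,F_n(u))\,dx\ge0$.

Put $\Theta_n(s)=\int_0^s\phi_n$. Since $F_n$ is Lipschitz continuous on $\C^m$, the functional $u\mapsto\int_\Omega\Theta_n(|u|)\,dx$ is of class $C^1$ on $L^2$, with gradient $F_n(u)$. Therefore it is nonincreasing along $u(t)=e^{-\omega_pt}T(t)f$. As $\Theta_n(s)$ increases to $s^p/p$, we conclude that $\|u(t)\|_p\le\|f\|_p$ for $f\in L^2\cap L^p$. By density, the extended semigroup is weakly continuous, and hence strongly continuous.
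\end{proof}

\begin{rmk}\label{comp}
(i) The upper endpoint of the interval $\mathcal I$ in \cite[Theorem 3.3]{ALM} is obtained from the nonnegativity of the quadratic form
\[
x^2+(p-2)y^2+\mu z^2-2(p-2)\kappa_Axy-(\kappa_B+\kappa_C)xz-(p-2)\kappa_Cyz .
\]
Let $p\ge2$ and $\zeta=1+(p-2)w\in\Gamma_p$. Taking $x=1$, $y=|w|$ and minimizing over $z$, we see that this nonnegativity implies
\[
G_0(\zeta):=\re\zeta-2\kappa_A|\zeta-1|-\frac{(\kappa_B+\kappa_C+\kappa_C|\zeta-1|)^2}{4\mu}\ge0 .
\]
On the other hand, $G(\zeta)\ge G_0(\zeta)+\frac{\kappa_A}2|\zeta-1|$ and $G(1)>0$. Using duality for $p<2$, we get $\mathcal I\subseteq\J$. If $\kappa_A>0$, both endpoints of $\mathcal I$ are interior to $\J$.

(ii) Let $\kappa_A>0$. The ratio $H(\zeta)/|\zeta|$ decreases with $|\arg\zeta|$, whose maximum on $\Gamma_p$ has sine $|p-2|/p$. Hence $H>0$ on $\Gamma_p$ if and only if $(2+\kappa_A)\sqrt{p-1}>\kappa_A(\frac p2+|p-2|)$, that is, $p_A'<p<p_A$, where
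\[
p_A=1+\bigg(\frac{2+\kappa_A+2\sqrt{1+\kappa_A+\kappa_A^2}}{3\kappa_A}\bigg)^2 .
\]
If $\kappa_B=\kappa_C=0$, then $\J=[p_A',p_A]$.

(iii) Let $\kappa_A=0$, in which case we set $p_A=\infty$. Since $p\re\zeta=|\zeta|^2+p-1$ on $\Gamma_p$,
\[
M_p=\kappa_W+\frac p4\max\bigg\{\frac{(\kappa_B+\kappa_Cs)^2}{s^2+p-1}:\ s\text{ between $1$ and $p-1$}\bigg\}.
\]
\end{rmk}

We shall also consider the following stronger form of Hypothesis \ref{base}(iv).

\begin{hyp}\label{allg}
There is a nonincreasing function $\varphi:\,]0,1]\to[1,\infty[$ such that Hypothesis $\ref{base}(iv)$ holds for every $\gamma\in\,]0,1]$, with $C_\gamma=\varphi(\gamma)$ and with $\kappa_B,\kappa_C,\kappa_W$ independent of $\gamma$.
\end{hyp}

The normalization of $\varphi$ is no restriction, since $\varphi(\gamma)$ can be replaced by $1\vee\inf_{\delta\le\gamma}\varphi(\delta)$. In this setting, Theorem \ref{main} applies, with $\gamma$ small, to every $p\in\,]p_A',p_A[$. This improves the upper endpoint $2+\frac1{2\kappa_A}$ of \cite[Theorem 3.5]{ALM}, and its conjugate lower endpoint.

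By Theorem \ref{main}(ii), going beyond $\J$ requires further assumptions.

\begin{hyp}\label{sob}
$Q\ge\nu_0I$ for some $\nu_0>0$. Moreover, either $\V\subseteq W^{1,2}_0(\Omega;\C^m)$ or $\Omega$ has the extension property. If $d\le2$, the extension operator is understood to be bounded for the $L^2$-norms as well.
\end{hyp}

For $\Lambda\ge1$, let $dx_\Lambda=\Lambda^{d/2}dx$ and let $\|\cdot\|_{q,\Lambda}$ be the norm of $L^q(dx_\Lambda)$. Under Hypotheses \ref{sob}, the rescaled Sobolev inequalities give
\begin{equation}\label{S}
\|w\|_{q,\Lambda}^2\le S_q\int_\Omega\big(\Lambda^{-1}|\nabla w|_Q^2+w^2\big)dx_\Lambda,\qquad w=|v|,\quad v\in\V .
\end{equation}
Here, for a constant $S$ independent of $\Lambda$ and $q$, one can take $S_q=S$ for $2\le q\le\infty$ if $d=1$, $S_q=Sq$ for $2\le q<\infty$ if $d=2$, and $S_q=S$ for $2\le q\le\frac{2d}{d-2}$ if $d\ge3$. We define
\[
q_+=\frac d{d-2}\,p_+,\quad q_-=\Big(\frac d{d-2}\,p_-'\Big)'\quad\text{if }d\ge3,\qquad q_+=\infty,\quad q_-=1\quad\text{if }d\le2 .
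\]

Let $\Psi$ be the space of bounded Lipschitz functions $\psi:\R^d\to\R$ such that $e^{\sigma\psi}\V\subseteq\V$ for all $\sigma\in\R$. It contains $C_c^\infty(\Omega)$. Given a function $\varphi:\,]0,1]\to[1,\infty[$ and $\lambda\ge1$, we set
\[
\Psi_\lambda=\{\psi\in\Psi:\ |\nabla\psi|_Q^2\le\delta\lambda_V+\lambda\varphi(\delta)\ \text{ a.e., for every }\delta\in\,]0,1]\}.
\]
For $\psi\in\Psi_\lambda$, the form $\af_\psi(u,v)=\af(e^{-\psi}u,e^\psi v)$ has the density
\[
a_\psi(\xi,X;\eta,Y)=a(\xi,X-\xi\otimes\nabla\psi;\eta,Y+\eta\otimes\nabla\psi).
\]
Its operator is $\LL_\psi=e^\psi\LL e^{-\psi}$ and its semigroup is $T_\psi(t)=e^\psi T(t)e^{-\psi}$.

\begin{lemm}\label{res}
Assume Hypotheses $\ref{base}$, $\ref{V}$ and $\ref{sob}$, and let $q\in[2,q_+[$. There exist $K\ge1$, $N\in\N$ and constants $C$, $C_n$ with the following property. If $\lambda\ge1$, $\psi\in\Psi_\lambda$ and $\Lambda\ge K\lambda$, then $\af_\psi+\Lambda$ is coercive, and the operator $R=\Lambda(\Lambda+\LL_\psi)^{-1}$ satisfies, for all $f\in L^2$:
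\begin{enumerate}[\rm(a)]
\item $\Lambda^{-1}\|Rf\|_{Q,V}^2+\|Rf\|_2^2\le C\|f\|_2^2$;
\item $\|R^Nf\|_{q,\Lambda}\le C\|f\|_{2,\Lambda}$;
\item for every $n\in\N$, $T_\psi(1/\Lambda)=R^nU_n$, where $\|U_n\|_{2\to2}\le C_n$.
\end{enumerate}
\end{lemm}

\begin{proof}
Fix $p\in[2,p_+[$. Since $G>0$ on $\Gamma_p$, the quadratic forms
\[
H(\zeta)x^2-(\kappa_B+\kappa_C|\zeta|)xz+\mu z^2,\qquad\zeta\in\Gamma_p,
\]
are uniformly positive definite. As $(V_Su,u)=\gamma^{-1}(Z(u)^2-C_\gamma|u|^2)$, Lemma \ref{point} gives
\[
\re a(u,X;u,X_p)\ge c(|X|_Q^2+Z(u)^2)-C|u|^2 .
\]
Put $g=|\nabla\psi|_Q|u|$. By \eqref{ell}, replacing $a$ by $a_\psi$ changes the left-hand side by at most $Cg(|X|_Q+Z(u)+g)$. We apply Young's inequality and the bound $g^2\le\delta(V_Su,u)+\lambda\varphi(\delta)|u|^2$, with a small fixed $\delta$. For $K$ large and $\Lambda\ge K\lambda$, this yields
\begin{equation}\label{coer}
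\re a_\psi(u,X;u,X_p)+\Lambda|u|^2\ge c\big(|X|_Q^2+(V_Su,u)+\Lambda|u|^2\big).
\end{equation}
Only finitely many exponents, including $p=2$, will be used, and we choose the same $K$ for all of them.

The case $p=2$ gives coercivity and (a). By \eqref{ell}, we also have $|(\af_\psi+\Lambda)(u,u)|\le C(\|u\|_{Q,V}^2+\Lambda\|u\|_2^2)$. Hence $\af_\psi+\Lambda$ is sectorial, with an angle independent of $\psi$, $\lambda$ and $\Lambda$. It follows that $t^n(\Lambda+\LL_\psi)^ne^{-t(\Lambda+\LL_\psi)}$ is uniformly bounded in $L^2$. Taking $t=1/\Lambda$, we obtain (c).

To prove (b), let $f\in L^2\cap L^p$, $u=Rf$ and $w=(|u|\wedge n)^{p/2-1}|u|$. Then
\[
|\nabla w|_Q\le\frac p2(|u|\wedge n)^{p/2-1}|\nabla u|_Q,\qquad|F_n(u)|\le w^{2/p'}.
\]
We test the equation for $u$ with $F_n(u)$ and use \eqref{Fn} and \eqref{coer}, to get
\[
\int_\Omega\big(\Lambda^{-1}|\nabla w|_Q^2+w^2\big)dx_\Lambda\le C\|f\|_{p,\Lambda}\|w\|_{2,\Lambda}^{2/p'}.
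\]
So the left-hand side is at most $C\|f\|_{p,\Lambda}^p$. Applying \eqref{S} and letting $n\to\infty$, we find
\[
\|Rf\|_{p\chi,\Lambda}\le C\|f\|_{p,\Lambda}
\]
whenever $2\chi$ is a finite exponent allowed in \eqref{S}. By the definition of $q_+$, finitely many such steps, each starting from an exponent in $[2,p_+[$, lead from $2$ to $q$.
\end{proof}

\begin{thm}\label{unif}
\begin{enumerate}[\rm(i)]
\item Assume Hypotheses $\ref{base}$, $\ref{V}$ and $\ref{sob}$. Suppose that $Q$ is bounded and that $\V$ is invariant under multiplication by bounded Lipschitz functions. Then $(T(t))_{t\ge0}$ extends to a strongly continuous semigroup in $L^q(\Omega;\C^m)$ for every $q\in\,]q_-,q_+[$.
\item Let $d\ge3$ and $m\ge2$, and fix any constants as in Hypotheses $\ref{base}$. There is an operator on $\R^d$ satisfying the assumptions in {\rm(i)} with these constants, with $Q=I$ and $V$ symmetric, such that $\|T(t)\|_{q\to q}=\infty$ for every $t>0$ and every $q\in\,]1,\infty[$ outside $]q_-,q_+[$.
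\end{enumerate}
\end{thm}

Part (ii) is proved in Subsection \ref{s54}.

\begin{proof}[Proof of {\rm(i)}]
By duality, we may take $q>2$. We apply Lemma \ref{res} with a constant function $\varphi\ge1$ such that $Q\le\varphi I$. Let $t\le1/K$, $\Lambda=1/t$ and $\lambda=\Lambda/K$. Partition $\R^d$ into the cubes $\Delta_i=\lambda^{-1/2}(i+[0,1[^d)$, $i\in\mathbb Z^d$, each of which has $dx_\Lambda$-measure $K^{d/2}$.

The function $\psi=\min\{\sqrt\lambda\operatorname{dist}(\cdot,\Delta_j),|i-j|\}$ belongs to $\Psi_\lambda$. It vanishes on $\Delta_j$ and is at least $|i-j|-\sqrt d$ on $\Delta_i$. By (b), (c) and H\"older's inequality,
\[
\|1_{\Delta_i}T(t)1_{\Delta_j}f\|_{q,\Lambda}\le Ce^{-|i-j|}\|1_{\Delta_j}f\|_{2,\Lambda}\le Ce^{-|i-j|}\|1_{\Delta_j}f\|_{q,\Lambda}.
\]
Young's convolution inequality on $\mathbb Z^d$ gives $\|T(t)\|_{q\to q}\le C$ for all $t\le1/K$. We conclude as in Theorem \ref{main}.
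\end{proof}

\section{Upper Gaussian estimates}\label{s4}

For $s\ge1$, set $\ell_1(s)=0$, $\ell_2(s)=\log(1+\log s)$ and $\ell_d(s)=\log s$ if $d\ge3$. The relevant condition on the function $\varphi$ of Hypotheses \ref{allg} is
\begin{equation}\label{dini}
\int_0^1\ell_d(\varphi(\gamma))\,d\gamma<\infty .
\end{equation}
Let $\nn(y)$ denote the length of the interval $\{\gamma\in\,]0,1]:\ell_d(\varphi(\gamma))>y\}$. Then $\nn$ is nonincreasing, and \eqref{dini} is equivalent to $\int_0^\infty\nn(y)\,dy<\infty$. Using the same $\varphi$ in the definition of $\Psi_\lambda$, we introduce the distances
\begin{align*}
d_Q(x,y)&=\sup\{\psi(x)-\psi(y):\psi\in\Psi,\ |\nabla\psi|_Q\le1\text{ a.e.}\},\\
d_\lambda(x,y)&=\sup\{\psi(x)-\psi(y):\psi\in\Psi_\lambda\}.
\end{align*}

\begin{thm}\label{Gauss}
Assume Hypotheses $\ref{base}(i)$--$(ii)$, $\ref{V}$, $\ref{allg}$ and $\ref{sob}$. Let all the matrices $A^{hk}$ vanish and let \eqref{dini} hold. Then $T(t)$ has a bounded kernel $k(t,\cdot,\cdot)$ for every $t>0$. For every $\varepsilon>0$ there is $C(\varepsilon)$ such that
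\begin{equation}\label{G1}
|k(t,x,y)|\le C(\varepsilon)\,t^{-d/2}\exp\Big(C(\varepsilon)t-\frac{d_Q(x,y)^2}{(4+\varepsilon)t}\Big).
\end{equation}
Moreover, there is $C$ such that, for every $\lambda\ge1$,
\begin{equation}\label{G2}
|k(t,x,y)|\le Ct^{-d/2}\exp\big(C\lambda t-d_\lambda(x,y)\big).
\end{equation}
Both estimates hold for all $t>0$ and almost all $x,y\in\Omega$.
\end{thm}

\begin{proof}
Here $\kappa_A=0$, so every $M_p$ is finite. Hence Hypotheses \ref{base} hold for a small value of $\gamma$ such that $q_+>d$, and we can apply Lemma \ref{res} with $q=d\vee2$. Let $\psi\in\Psi_\lambda$ and $\Lambda\ge K\lambda$. In Steps 1 and 2 we assume that $d\ge2$ and prove that
\begin{equation}\label{Rinf}
\|Rf\|_\infty\le C(\|f\|_{2,\Lambda}+\|f\|_{d,\Lambda}).
\end{equation}

{\em Step 1.} We derive an estimate on level sets. Let $u=Rf$, $X=\nabla u$, $g=|\nabla\psi|_Q|u|$ and $k\ge1$. Put $\theta=(1-k/|u|)^+$. By Lemma \ref{chain}, $\theta u\in\V$. Its gradient equals $Y=X_\parallel+\theta X_\perp$ on $\{|u|>k\}$ and vanishes elsewhere. On this set, the quantity
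\[
E=\re\langle X,Y\rangle=|X_\parallel|_Q^2+\theta|X_\perp|_Q^2
\]
dominates $|Y|_Q^2$, $\theta^2|X|_Q^2$ and $|\nabla|u||_Q^2$. Take any $\gamma\in\,]0,1]$ and let $Z=Z(u)$ be computed with this $\gamma$. Then
\begin{align*}
\re a_\psi(u,X;\theta u,Y)&\ge E-2g\sqrt E-g^2-(\kappa_B+\kappa_C)Z(\sqrt E+g)-\kappa_WZ^2+\theta(V_Su,u)\\
&\ge\tfrac12E+\theta(V_Su,u)-C(g^2+Z^2),
\end{align*}
where $C$ does not depend on $\gamma$. Both $g^2$ and $Z^2$ are at most $\gamma(V_Su,u)+\Lambda\varphi(\gamma)|u|^2$. Set
\[
D(k)=\int_{\{|u|>k\}}\Big[\Lambda^{-1}|\nabla|u||_Q^2+\theta\big(\Lambda^{-1}(V_Su,u)+|u|^2\big)\Big]dx_\Lambda .
\]
Testing the equation for $u$ with $\theta u$, we obtain
\begin{equation}\label{cacc}
D(k)\le C_1\int_{\{|u|>k\}}\Big[\gamma\Lambda^{-1}(V_Su,u)+\varphi(\gamma)|u|^2+|f||u|\Big]dx_\Lambda
\end{equation}
for every $\gamma\in\,]0,1]$, with $C_1\ge1$ depending only on $\kappa_B,\kappa_C,\kappa_W$. Moreover, \eqref{S} gives $\|(|u|-k)^+\|_{q,\Lambda}^2\le S_qD(k)$.

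{\em Step 2.} We iterate \eqref{cacc}. For $j\ge0$, let
\[
\gamma_j=\min\Big\{\frac1{8C_1},\ \nn\Big(\frac j{2d}\Big)+\frac1{(j+1)^2}\Big\},\qquad\delta_j=4C_1\gamma_j\le\frac12 .
\]
By \eqref{dini}, $\sum_j\delta_j<\infty$. For large $j$ we have $\gamma_j>\nn(j/(2d))$, so that
\begin{equation}\label{phij}
\ell_d(\varphi(\gamma_j))\le\frac j{2d}+C,\qquad j\ge0 .
\end{equation}
The levels $k_0=1$, $k_{j+1}=k_j/(1-\delta_j)$ increase to a finite limit $k_\infty$. Put $D_j=D(k_j)$.

On $\{|u|>k_{j+1}\}$ we have $1-k_j/|u|\ge\delta_j$, and so $1\le|u|\le(|u|-k_j)/\delta_j$. Therefore, for each finite $q$ allowed in \eqref{S},
\begin{equation}\label{Ij}
I_j:=\int_{\{|u|>k_{j+1}\}}|u|^2dx_\Lambda\le\big(S_qD_j\delta_j^{-2}\big)^{q/2}.
\end{equation}
Suppose that $\|f\|_{d,\Lambda}\le1$. We use \eqref{cacc} with $k=k_{j+1}$ and $\gamma=\gamma_j$. The first term on its right-hand side is at most $C_1\gamma_jD_j/\delta_j=D_j/4$. For the last one we use H\"older's inequality and $|u|^{d'}\le|u|^2$. This gives
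\[
D_{j+1}\le\tfrac14D_j+e_j,\qquad e_j:=C_1\big(\varphi(\gamma_j)I_j+I_j^{1/d'}\big).
\]

We claim that, for a sufficiently small constant $\eta>0$, the inequality $D_j\le\eta2^{-j}$ implies $e_j\le\frac14\eta2^{-j}$, and hence $D_{j+1}\le\eta2^{-j-1}$. Indeed, since $\delta_j\ge c(j+1)^{-2}$, it implies
\[
SD_j\delta_j^{-2}\le b_j:=C\eta2^{-j}(j+1)^4,
\]
and $b_j\le1/(2e)$ for all $j$ if $\eta$ is small.

If $d\ge3$, we take $q=2d/(d-2)$ in \eqref{Ij}. Then $I_j$ and $I_j^{1/d'}$ are both at most $b_j^{1+1/(d-2)}$. Since $\frac1{2d}<\frac{\log2}{d-2}$, from \eqref{phij} we get
\[
e_j\le Ce^{j/(2d)}b_j^{1+1/(d-2)}\le C\eta^{1+1/(d-2)}2^{-j}.
\]
If $d=2$, we take $q=1/(eb_j)\ge2$, which gives $I_j\le\exp(-1/(2eb_j))$. By \eqref{phij} and $\frac14<\log2$, for small $\eta$ we have $\varphi(\gamma_j)\le\exp(Ce^{j/4})\le\exp(1/(8eb_j))$. Hence
\[
e_j\le2C_1\exp(-1/(8eb_j))\le Cb_j^2\le C\eta^22^{-j}.
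\]
The claim follows in both cases.

By Lemma \ref{res}(a), $D_0\le C\|f\|_{2,\Lambda}^2$. Thus, if $\|f\|_{2,\Lambda}+\|f\|_{d,\Lambda}$ is below a fixed constant, then $D_j\to0$ and $|u|\le k_\infty$ almost everywhere. By homogeneity, \eqref{Rinf} follows.

{\em Step 3.} We deduce the kernel estimates. We have $\|R^{N+1}f\|_\infty\le C\|f\|_{2,\Lambda}$. For $d\ge2$ this follows from \eqref{Rinf} and Lemma \ref{res}(a)--(b), and for $d=1$ from \eqref{S} and Lemma \ref{res}(a). By Lemma \ref{res}(c),
\[
\|T_\psi(s)\|_{2\to\infty}\le Cs^{-d/4},\qquad0<s\le1/(K\lambda).
\]
Since $(\af_\psi)^*=(\af^*)_{-\psi}$, the same bound holds for $\|T_\psi(s)\|_{1\to2}$, after enlarging $K$ and $C$. Taking $s=\min\{t/2,1/(K\lambda)\}$, we obtain
\begin{equation}\label{ultra}
\|T_\psi(t)\|_{1\to\infty}\le Ct^{-d/2}(1+\lambda t)^{d/2}\|T_\psi(t-2s)\|_{2\to2}.
\end{equation}
So $T(t)$ has a bounded kernel, and the right-hand side of \eqref{ultra} bounds the function $e^{\psi(x)-\psi(y)}|k(t,x,y)|$ almost everywhere. By Lemma \ref{res}, $\|T_\psi(t)\|_{2\to2}\le e^{K\lambda t}$. Letting $\psi$ range over a countable subset of $\Psi_\lambda$, dense for locally uniform convergence, we get \eqref{G2}.

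Now let $\psi\in\Psi$ satisfy $|\nabla\psi|_Q\le\sigma$. Then $\psi\in\Psi_\lambda$ with $\lambda=1+\sigma^2$, and
\begin{align*}
\re a_\psi(u,X;u,X)&\ge|X|_Q^2-g^2-(\kappa_B+\kappa_C)Z(|X|_Q+g)-\kappa_WZ^2+(V_Su,u)\\
&\ge(V_Su,u)-(1+\varepsilon)g^2-C(\varepsilon)Z^2 .
\end{align*}
Choosing $\gamma\le1/C(\varepsilon)$ in $Z$, we find that $\|T_\psi(t)\|_{2\to2}\le\exp((1+\varepsilon)\sigma^2t+C(\varepsilon)t)$, for a new constant $C(\varepsilon)$. Since $(1+\lambda t)^{d/2}\le C(\varepsilon)e^{\varepsilon\lambda t}$, estimate \eqref{ultra} gives
\[
|k(t,x,y)|\le C(\varepsilon)t^{-d/2}\exp\big((1+2\varepsilon)\sigma^2t+C(\varepsilon)t-\sigma d_Q(x,y)\big).
\]
Minimizing over rational $\sigma\ge0$ and renaming $\varepsilon$, we obtain \eqref{G1}.
\end{proof}

Condition \eqref{dini} holds for $\varphi(\gamma)=\exp(\gamma^{-\alpha})$ with $0<\alpha<1$, and with every $\alpha>0$ if $d\le2$. For the power functions considered in \cite{ALM}, we obtain the following result. Here $d_{Q,V,\beta}(x,y)$ is the supremum of $\psi(x)-\psi(y)$ over all $\psi\in C_c^\infty(\Omega)$ such that $|\nabla\psi|_Q^2\le\lambda_V^{\beta/(\beta+1)}$ almost everywhere.

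\begin{coro}\label{power}
In Theorem $\ref{Gauss}$, let $\varphi(\gamma)=c_1\gamma^{-\beta}$, with $c_1\ge1$ and $\beta>0$. For every $\varepsilon>0$ there are $c,C>0$ such that
\[
|k(t,x,y)|\le Ct^{-d/2}\exp\Big(Ct-\frac{d_Q(x,y)^2}{(4+\varepsilon)t}-c\,t^{-\frac1{2\beta+1}}d_{Q,V,\beta}(x,y)^{\frac{2\beta+2}{2\beta+1}}\Big).
\]
\end{coro}

\begin{proof}
Young's inequality gives $\lambda^{1/(\beta+1)}\lambda_V^{\beta/(\beta+1)}\le\delta\lambda_V+\lambda\delta^{-\beta}$. Hence $d_\lambda\ge\sigma d_{Q,V,\beta}$ if $\lambda=1+\sigma^{2\beta+2}$. Insert this in \eqref{G2} and minimize over rational $\sigma\ge0$. Then take a geometric mean of the resulting bound, with a small weight, and of \eqref{G1} with $\varepsilon/2$ in place of $\varepsilon$.
\end{proof}

Compared with \cite[Theorem 4.3]{ALM}, this estimate contains the additional Gaussian factor, has no polynomial factor in the distance, and allows $W\ne0$. The next theorem, proved in Subsection \ref{s55}, shows that for $d\ge2$ neither \eqref{dini} nor the vanishing of the matrices $A^{hk}$ can be relaxed.

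\begin{thm}\label{nokernel}
Let $d\ge2$. In each of the following cases there is an operator on $\R^d$ satisfying Hypotheses $\ref{base}$, $\ref{V}$ and $\ref{allg}$, with $Q=I$, $B^h=W=0$ and $V$ symmetric, such that $\|T(t)\|_{1\to\infty}=\infty$ for every $t>0$:
\begin{enumerate}[\rm(a)]
\item $m=1$, $A^{hk}=0$, $\kappa_C>0$ is arbitrary, and $\varphi:\,]0,1]\to[1,\infty[$ is any prescribed nonincreasing function which violates \eqref{dini};
\item $m=2$, $C^h=0$, and $\kappa_A>0$ is arbitrary.
\end{enumerate}
\end{thm}

\section{Examples}\label{s5}

In Theorems \ref{main}(ii) and \ref{unif}(ii) it suffices to take $m=2$, since one can add uncoupled components with potential $v_0$. Throughout this section, $r=|x|$ and $\R^d_*=\R^d\setminus\{0\}$.

\subsection{Models}
By a \emph{model} we mean an operator on $\R^d_*$ which satisfies Hypotheses \ref{base} with $V$ symmetric and $\V=D_{Q,V}$, and which is of one of the following types:
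\begin{itemize}
\item type I: $Q=I$ and $d\ge2$;
\item type II: $Q=kr^2I$ for some $k>0$.
\end{itemize}
As shown in the appendix, $C_c^\infty(\R^d_*;\C^m)$ is then dense in $D_{Q,V}$. Hence, if $u\in D_{Q,V}$ and $\LL u\in L^2$ in the sense of distributions on $\R^d_*$, then $u\in D(\LL)$. The next lemma, also proved in the appendix, reduces our task to the construction of models.

\begin{lemm}\label{glue}
Consider countably many models of the same type and with the same constants, and let $T_j$ be their semigroups. There is an operator on $\R^d$ satisfying Hypotheses $\ref{base}$ with these constants, with $V$ symmetric, $Q\ge I$ and $\V=D_{Q,V}$, such that
\[
\|T(t)\|_{p\to p}\ge\|T_j(t)\|_{p\to p}\qquad\text{for all }j,\ t,\ p.
\]
For type {\rm I}, moreover, $Q=I$ and $\|T(t)\|_{1\to\infty}\ge\|T_j(t)\|_{1\to\infty}$. If Hypotheses $\ref{allg}$ hold for all the models with the same $\varphi$, or if one of $A^{hk},B^h,C^h,W$ vanishes for all of them, then the same is true for the new operator.
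\end{lemm}

\subsection{Operators with spiral solutions}\label{s52}
The functions to which we apply our operators take values in $\R^2$, which we identify with $\C$. Real $2\times2$ matrices act as $\R$-linear maps of $\C$, the Euclidean product is $\xi\cdot\eta=\re(\bar\eta\xi)$, and $J$ is the multiplication by $i$. If $\re\beta>0$, the matrix
\[
E(\beta)=\frac{\beta\otimes\beta}{\re\beta}
\]
is symmetric and nonnegative, and $E(\beta)1=\beta$.

Fix $p\in\,]1,\infty[$, $\tau\in\R$ and $z\ge0$, and put
\[
X=\frac1p+i\tau,\qquad Y=\frac1{p'}+i\tau,\qquad\zeta=\frac YX=1+\frac{p-2}{1+ip\tau}.
\]
As $\tau$ varies, $\zeta$ describes a dense subset of $\Gamma_p$ which contains $\Gamma_p\setminus\{1\}$. Let $U$ be the reflection which maps $X/|X|$ to $-Y/|Y|$. We define
\[
A_0=\frac{\kappa_A}2(I+U)\pm\kappa_AJ,\qquad B_0\xi=-\kappa_Bz\,\frac{\xi\cdot X}{|X|},\qquad C_0\xi=-\kappa_Cz\,(\xi\cdot1)\frac Y{|Y|}.
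\]
Since $JX\cdot Y=|X|^2\im\zeta$, the sign can be chosen so that $(I+A_0)X\cdot Y=H(\zeta)|X|^2$.

Let $\kappa>0$ and $s$ be smooth real functions on $\R^d_*$, and let $\varrho=\kappa|\nabla s|^2$. For a matrix $M$, write $\widetilde M=e^{i\tau s}Me^{-i\tau s}$. We denote by $\LL_0$ the differential expression in \eqref{op} with $V=0$ and
\[
Q=\kappa I,\quad A^{hk}=\delta_{hk}\kappa\widetilde A_0,\quad B^h=\kappa(D_hs)\widetilde B_0,\quad C^h=\kappa(D_hs)\widetilde C_0,\quad W=-\kappa_Wz^2\varrho I .
\]
The symmetric part of $A_0$ lies between $0$ and $\kappa_A$, and its antisymmetric part has norm $\kappa_A$. So Hypothesis \ref{base}(iii) holds. After a symmetric potential $V$ is added, Hypothesis \ref{base}(iv) holds as soon as
\begin{equation}\label{adm}
z^2\varrho\le\gamma\lambda_V+C_\gamma .
\end{equation}

Let $u=e^{(X+\sigma)s}$, with $\sigma\in\R$. Then $\widetilde M(u\xi)=u\,M\xi$ for every $\xi\in\C$. Therefore
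\[
\sum_k(q_{hk}I+A^{hk})D_ku+C^hu=\kappa(D_hs)\,u\,\big[(I+A_0)(X+\sigma)+C_01\big].
\]
Note also that $1-X-\sigma=\overline{Y-\sigma}$. Wherever $\dv(\kappa\nabla s)=-\varrho$, it follows that
\begin{equation}\label{symbol}
\LL_0e^{(X+\sigma)s}=P(\sigma)\varrho\,e^{(X+\sigma)s},
\end{equation}
where
\[
P(\sigma)=\overline{(Y-\sigma)}\,\big[(I+A_0)(X+\sigma)+C_01\big]+B_0(X+\sigma)-\kappa_Wz^2 .
\]
In particular,
\begin{equation}\label{P0}
\re P(0)=H(\zeta)|X|^2-(\kappa_B+\kappa_C|\zeta|)|X|z-\kappa_Wz^2 .
\end{equation}

\subsection{Proof of Theorem \ref{main}(ii)}\label{s53}
Take $\kappa=r^2$ and $s=-d\log r$. Then $\varrho=d^2=-\dv(\kappa\nabla s)$ and $|e^{Xs}|=r^{-d/p}$. Let $M<M_p$. By \eqref{Mp} and \eqref{P0}, with $\rho=|X|/z$, we can choose $\tau$ and $z>0$ so that $\beta=-P(0)-Mz^2$ has positive real part. The expression $\LL_1=\LL_0+d^2\widetilde E(\beta)$ satisfies
\[
\LL_1e^{Xs}=-Md^2z^2e^{Xs}.
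\]

Let $\LL=k\LL_1+v$, with $k>0$ and $v\in\R$, and define $\nu$ by $\LL e^{Xs}=-\nu e^{Xs}$. Up to an additive constant, $\LL$ is a model. We claim that
\begin{equation}\label{quasi}
\sup_{0\le y\le t}\|e^{-y\LL}\|_{p\to p}<\infty\quad\Longrightarrow\quad\|e^{-t\LL}\|_{p\to p}\ge e^{\nu t}.
\end{equation}
Indeed, fix a nonzero real $\chi\in C_c^\infty(\R)$ and let $u_n=\chi(s/n)e^{Xs}\in D(\LL)$. Then $\|u_n\|_p^p=cn$. Moreover, $|(\LL+\nu)u_n|\le Cn^{-1}r^{-d/p}$, and this function vanishes outside $\{|s|\le Cn\}$. Thus $\|(\LL+\nu)u_n\|_p\le Cn^{-1}\|u_n\|_p$, and \eqref{quasi} follows from the identity
\[
u_n-e^{-t(\LL+\nu)}u_n=\int_0^te^{-y(\LL+\nu)}(\LL+\nu)u_n\,dy .
\]

Suppose that $p\in\J$. Choose $k$ so that $kd^2z^2=\gamma v_0+C_\gamma$. By \eqref{adm}, $k\LL_1+v_0$ is a model of type II. Here $\nu=M(\gamma v_0+C_\gamma)-v_0$, which tends to $\omega_p$ as $M\uparrow M_p$. Hence, by Theorem \ref{main}(i) and \eqref{quasi}, there is a sequence of models with $\sup_j\|T_j(t)\|_{p\to p}=e^{\omega_pt}$ for all $t$.

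Suppose that $p\notin\J$. Choose $M\in\,]\gamma^{-1},M_p[$ and set $\LL_2=\LL_1+\gamma^{-1}d^2z^2$. For this operator $\nu>0$, so \eqref{quasi} shows that $\sup_{y>0}\|e^{-y\LL_2}\|_{p\to p}=\infty$. By \eqref{adm}, $k\LL_2+v_0$ is a model of type II for every $k>0$. By lower semicontinuity in $y$, the models with $k$ rational satisfy $\sup_k\|T_k(t)\|_{p\to p}=\infty$ for each $t>0$.

We apply Lemma \ref{glue} to all these models, for all rational $p$. Together with Theorem \ref{main}(i), this proves the assertion for rational $p$. If $p$ is irrational, take rational exponents $p_j\to p$ lying between $2$ and $p$. The Riesz--Thorin theorem gives $\|T(t)\|_{p\to p}\ge\limsup_j\|T(t)\|_{p_j\to p_j}$. We conclude because $\J$ is relatively closed and $M_p$ is lower semicontinuous. \qed

\subsection{Proof of Theorem \ref{unif}(ii)}\label{s54}
Assume that $p=p_+<\infty$. Take $n=d-2$, $\kappa=1$ and $s=-n\log r$, so that $\varrho=n^2r^{-2}=-\Delta s$. By Lemma \ref{geom}(ii) and $G(1)>0$, we can choose $\tau$ such that $G(\zeta)=0$. Let
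\[
z=\frac{(\kappa_B+\kappa_C|\zeta|)|X|}{2\mu},\qquad\LL_1=\LL_0+\gamma^{-1}z^2\varrho,\qquad F(\sigma)=\re P(\sigma)+\gamma^{-1}z^2 .
\]
By \eqref{P0}, $F(0)=G(\zeta)|X|^2=0$. Hence $F(\sigma)=-a\sigma^2+b\sigma$, where $a=1+A_01\cdot1\ge1$. At $\sigma_0=\frac12-\frac1p>0$ we have $X+\sigma_0=Y-\sigma_0=:X_0$, so that
\[
F(\sigma_0)\ge|X_0|^2-(\kappa_B+\kappa_C)|X_0|z+\mu z^2\ge0 .
\]
Thus $b\ge0$, and $n^2F(-2/n)\le-4$.

Let $w=(1+r^2)e^{Xs}=e^{Xs}+e^{(X-2/n)s}$. By \eqref{symbol}, $(1+\LL_1)w=-\beta w$ for a smooth function $\beta$ on $\R^d_*$ such that
\[
\re\beta=\frac{-n^2F(-2/n)-1-r^2}{1+r^2}\in[1,C],\qquad r\le1 .
\]
Put $\LL_2=\LL_1+1_{\{r<1\}}\widetilde E(\beta)$. Then $(1+\LL_2)w=0$ for $0<r<1$. This operator satisfies \eqref{adm} with $C_\gamma=0$. So it is accretive, by Hypothesis \ref{base}(v), and $\LL_2+v_0$ is a model of type I.

Let $u=\chi w$, where $\chi$ is a smooth real function, compactly supported in $\{r<1\}$ and equal to $1$ near the origin. Since $\widetilde E(\beta)u\cdot u=(\re\beta)|u|^2$, the energy density of $u$ is at most $Cr^{-2-2n/p}$. This is integrable near the origin, because $p>2$. Hence $u\in D(\LL_2)$ and $f=(1+\LL_2)u\in C_c^\infty(\R^d_*)$. On the other hand, $|u|\ge r^{-n/p}$ near the origin, so $u\notin L^q$ for $q\ge dp/n=q_+$. Since $u=\int_0^\infty e^{-y}e^{-y\LL_2}f\,dy$, we infer that
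\[
\sup_{y>0}\|e^{-y\LL_2}\|_{q\to q}=\infty,\qquad q\ge q_+ .
\]

For $k>0$, conjugating $k\LL_2$ by a suitable dilation restores $Q=I$ and preserves \eqref{adm} with $C_\gamma=0$. Adding $v_0$, we obtain a model of type I whose semigroup has norm $e^{-v_0t}\|e^{-kt\LL_2}\|_{q\to q}$ in $L^q$. The supremum of these norms over rational $k$ is infinite, for every $t>0$ and $q\ge q_+$.

If $p_->1$, we repeat the construction with $\kappa_B$ and $\kappa_C$ exchanged and take the adjoint models, which settle the exponents $q\le q_-$. Lemma \ref{glue} completes the proof. If $p_-=1$ and $p_+=\infty$, the operator $-\Delta+v_0$ will do. \qed

\subsection{Proof of Theorem \ref{nokernel}}\label{s55}
By Lemma \ref{glue}, it suffices to find a model of type I with an unbounded eigenfunction $u\in L^1\cap L^2$. Let $s$ be a smooth radial function on $\R^d_*$ such that $s=-r$ for large $r$, while near the origin
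\[
s=\log\log(1/r)\quad\text{if }d=2,\qquad s=(2-d)\log r\quad\text{if }d\ge3 .
\]
Near the origin, $e^s$ is harmonic, so $\Delta s=-|\nabla s|^2$. There we also have $|\nabla s|\ge1$ and $\ell_d(|\nabla s|^2)\le3s$. In the variable $s$, the measure $|\nabla s|^2dx$ becomes a multiple of $e^{-s}ds$. Hence
\begin{equation}\label{int}
e^{\alpha s}|\nabla s|^2\ \text{ is integrable near the origin for every }\alpha<1 .
\end{equation}
Outside any neighbourhood of the origin, $\nabla s$ and $\Delta s$ are bounded.

(a) The function $\nn$ of Section \ref{s4} is nonincreasing, takes values in $]0,1]$, equals $1$ on $]-\infty,0[$ and is not integrable at $+\infty$. Let $c_2=\min\{\frac14,\frac12\kappa_C,\frac18\kappa_C^2\}$. Define $\epsilon(y)$ as the average of $c_2\nn(3\,\cdot)$ over $[y,y+1]$ against a fixed smooth compactly supported probability density. Then $\epsilon$ is smooth and nonincreasing, has a bounded derivative, equals $c_2$ for $y\le-1$, and satisfies
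\[
0<\epsilon(y)\le c_2\nn(3y),\qquad\int_0^\infty\epsilon(y)\,dy=\infty .
\]
For a large constant $\nu$, we set
\[
u=\exp\int_0^s\epsilon(y)\,dy,\qquad\mathbf C=(C^1,\dots,C^d)=-2\epsilon(s)\nabla s,\qquad V=\nu+\frac{\dv(\nabla u+\mathbf Cu)}u .
\]
Then $\LL u=\nu u$, and $u$ is unbounded at the origin and decays exponentially at infinity. Since $\nabla u+\mathbf Cu=-\epsilon(s)u\nabla s$, near the origin we have
\[
V-\nu=(\epsilon-\epsilon'-\epsilon^2)|\nabla s|^2\ge\tfrac12\epsilon|\nabla s|^2 .
\]
Elsewhere, $V-\nu$ and $\mathbf C$ are bounded. So $V\ge v_0$ if $\nu$ is large. As $u\le e^{s/4}$ near the origin, \eqref{int} shows that $u\in D_{Q,V}\cap L^1$.

It remains to check that $|\mathbf C|^2\le\kappa_C^2(\gamma V+\varphi(\gamma))$ for every $\gamma\in\,]0,1]$. Near the origin, we distinguish two cases. If $\gamma\ge\nn(3s)$, then
\[
\kappa_C^2\gamma V\ge\frac{\kappa_C^2}{2c_2}\epsilon^2|\nabla s|^2\ge4\epsilon^2|\nabla s|^2=|\mathbf C|^2 .
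\]
If $\gamma<\nn(3s)$, then $\ell_d(\varphi(\gamma))>3s\ge\ell_d(|\nabla s|^2)$. Therefore $\kappa_C^2\varphi(\gamma)\ge\kappa_C^2|\nabla s|^2\ge|\mathbf C|^2$. Away from the origin, the inequality holds for small $\gamma$ because $\varphi(0+)=\infty$, and for the remaining $\gamma$ if $\nu$ is large. Finally, Hypothesis \ref{base}(v) holds for small $\gamma$.

(b) By Remark \ref{comp}(ii), for $p>p_A$ we can choose $\tau$ such that $H(\zeta)<0$. Consider the expression $\LL_0$ of Subsection \ref{s52}, with $\kappa=1$, $z=0$ and the present function $s$, and let $u=e^{Xs}$. Then $\LL_0u=-\beta u$, where
\[
\beta=(\Delta s+X|\nabla s|^2)\,\Sigma,\qquad\Sigma=(I+A_0)X .
\]
Near the origin, $\beta=-P(0)|\nabla s|^2$ has positive real part, by \eqref{P0}. Elsewhere $\beta$ is bounded. For large $\nu$, we can therefore define $V=v_0I+\widetilde E(\beta+\nu)$, and we obtain
\[
(\LL_0+V)u=(v_0+\nu)u .
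\]
The function $|u|=e^{s/p}$ is unbounded at the origin and decays exponentially at infinity. Near the origin, $|\nabla u|^2+Vu\cdot u\le Ce^{2s/p}|\nabla s|^2$. Since $p>2$, \eqref{int} gives $u\in D_{Q,V}\cap L^1$. \qed

\appendix
\section{A technical result}

We first justify the density of $C_c^\infty(\R^d_*;\C^m)$ in the space $D_{Q,V}$ of a model. Let $\chi_n=\chi(n^{-1}\log r)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. Then $r|\nabla\chi_n|\le C/n$. For type II, this implies that $\chi_nu\to u$ for every $u\in D_{Q,V}$. For type I, it implies that $\int_{\{r<1\}}|\nabla\chi_n|^2dx\to0$, since $d\ge2$. Hence $\chi_nu\to u$ for bounded $u$, and bounded functions are dense by Lemma \ref{chain}. Mollification completes the argument.

\begin{proof}[Proof of Lemma $\ref{glue}$]
Let $\LL_j$ be the models and let $E_n=\{1/n<r<n\}$ for $n\ge2$. For each pair $(j,n)$ we choose a map $\Phi_{j,n}(x)=cx+x_0$, which is a translation for type I and a dilation for type II. We do this so that the sets $\Phi_{j,n}(E_n)$ are pairwise disjoint and form a locally finite family in $\R^d$.

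We transport the coefficients of $\LL_j$ from $E_n$ to $\Phi_{j,n}(E_n)$, multiplying $Q$ and $A^{hk}$ by $c^2$, and $B^h$ and $C^h$ by $c$. This preserves Hypotheses \ref{base} and \ref{allg}. For type II, we take $c$ so large that $Q\ge I$ on $\Phi_{j,n}(E_n)$. On the rest of $\R^d$ we set $Q=I$ and $V=v_0I$, and we let the other coefficients vanish. This defines an operator $\LL$ with the required structure.

Fix $j$, and let $\LL^{(n)}$ be the pull-back of $\LL$ by $\Phi_{j,n}$. Its coefficients agree with those of $\LL_j$ on $E_n$. Its semigroup $T^{(n)}$ has the same $p\to p$ norms as $T$ and, for type I, the same $1\to\infty$ norm. By lower semicontinuity, it suffices to show that $T^{(n)}(t)\to T_j(t)$ in the weak operator topology of $L^2$.

The constants in \eqref{ell} do not depend on $n$. So there are $\omega\in\R$ and $\vartheta>\pi/2$ such that, for $|\arg(\lambda-\omega)|\le\vartheta$ and $f\in L^2$, the functions $u_n=(\lambda+\LL^{(n)})^{-1}f$ satisfy
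\[
\|u_n\|_2\le\frac{C\|f\|_2}{1+|\lambda-\omega|}
\]
and have uniformly bounded energies. Thus every subsequence has a further subsequence which converges weakly in $L^2$ and in $W^{1,2}_{\rm loc}(\R^d_*)$. By lower semicontinuity of the energy on each $E_n$, the limit $u$ belongs to the form domain of $\LL_j$. It solves $(\lambda+\LL_j)u=f$ in the sense of distributions on $\R^d_*$. Hence $u=(\lambda+\LL_j)^{-1}f$, and the whole sequence converges weakly. The Cauchy integral representation of analytic semigroups and dominated convergence give the weak convergence of $T^{(n)}(t)f$ to $T_j(t)f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALM} L. Angiuli, L. Lorenzi, E.M. Mangino, \emph{$L^p$-quasicontractiveness and kernel estimates for semigroups generated by systems of elliptic operators}, arXiv:2510.07216.

\bibitem{ALM1} L. Angiuli, L. Lorenzi, E.M. Mangino, \emph{Generalized Gaussian estimates for elliptic operators with unbounded coefficients on domains}, in: Recent Advances in Mathematical Analysis, Trends Math., Birkh\"auser, Cham, 2023, 95--133.

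\bibitem{ATS} W. Arendt, A.F.M. ter Elst, M. Sauter, \emph{Nittka's invariance criterion and Hilbert space valued parabolic equations in $L_p$}, arXiv:2310.13885.

\bibitem{AMP} W. Arendt, G. Metafune, D. Pallara, \emph{Gaussian estimates for elliptic operators with unbounded drift}, J. Math. Anal. Appl. \textbf{338} (2008), 505--517.

\bibitem{AMT} P. Auscher, A. McIntosh, Ph. Tchamitchian, \emph{Heat kernels of second order complex elliptic operators and applications}, J. Funct. Anal. \textbf{152} (1998), 22--73.

\bibitem{BE} T. B\"ohnlein, M. Egert, \emph{Explicit improvements for $L^p$-estimates related to elliptic systems}, arXiv:2302.09039.

\bibitem{CD} A. Carbonaro, O. Dragi\v cevi\'c, \emph{Convexity of power functions and bilinear embedding for divergence-form operators with complex coefficients}, J. Eur. Math. Soc. \textbf{22} (2020), 3175--3221.

\bibitem{CM} A. Cialdea, V. Maz'ya, \emph{Criterion for the $L^p$-dissipativity of second order differential operators with complex coefficients}, J. Math. Pures Appl. \textbf{84} (2005), 1067--1100.

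\bibitem{CM2} A. Cialdea, V. Maz'ya, \emph{Criteria for the $L^p$-dissipativity of systems of second order differential equations}, arXiv:math/0602382.

\bibitem{Dav} E.B. Davies, \emph{Explicit constants for Gaussian upper bounds on heat kernels}, Amer. J. Math. \textbf{109} (1987), 319--333.

\bibitem{DLP} M. Dindo\v s, J. Li, J. Pipher, \emph{The $p$-ellipticity condition for second order elliptic systems and applications to the Lam\'e and homogenization problems}, J. Differential Equations \textbf{302} (2021), 367--405.

\bibitem{Eg} M. Egert, \emph{On $p$-elliptic divergence form operators and holomorphic semigroups}, arXiv:1812.09154.

\bibitem{ELSV} A.F.M. ter Elst, V. Liskevich, Z. Sobol, H. Vogt, \emph{On the $L^p$-theory of $C_0$-semigroups associated with second-order elliptic operators with complex singular coefficients}, arXiv:1609.08405.

\bibitem{HMM} S. Hofmann, S. Mayboroda, A. McIntosh, \emph{Second order elliptic operators with complex bounded measurable coefficients in $L^p$, Sobolev and Hardy spaces}, arXiv:1002.0792.

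\bibitem{LSV} V. Liskevich, Z. Sobol, H. Vogt, \emph{On the $L_p$-theory of $C_0$-semigroups associated with second-order elliptic operators II}, J. Funct. Anal. \textbf{193} (2002), 55--76.

\bibitem{MP} L.L. Morelato, A. Poggio, \emph{Bilinear embedding for divergence-form operators with first-order terms and negative potentials}, arXiv:2605.14699.

\bibitem{Per} M.A. Perelmuter, \emph{$L^1$-analyticity of divergence-form diffusion semigroups: four examples}, arXiv:2612.11616.

\bibitem{Pog} A. Poggio, \emph{Bilinear embedding for perturbed divergence-form operator with complex coefficients on irregular domains}, arXiv:2406.00774.

\bibitem{SV} Z. Sobol, H. Vogt, \emph{On the $L_p$-theory of $C_0$-semigroups associated with second-order elliptic operators I}, J. Funct. Anal. \textbf{193} (2002), 24--54.

\end{thebibliography}

\end{document}
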